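\documentclass{amsart}

\usepackage{amssymb, amsmath}

\newcommand{\rD}[2]{\frac{d #1}{d #2}}
\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\IP}[2]{\left< #1 , #2 \right>}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Surface diffusion flow near spheres without blowup analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wheeler's theorem that a closed surface in $\R^3$ whose tracefree curvature
is small in $L^2$ stays embedded under surface diffusion flow, flows for all time, and converges
exponentially to a round sphere.
Applying Fenchel's theorem to level curves, we first bound the maximum of the full second
fundamental form of such a surface by its area and the $L^2$ norm of $\Delta H$.
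The square of this norm is integrable in time, so Gronwall's inequality gives exponential decay of
every derivative of the curvature.
Long time existence and convergence then follow together.
No cutoff function, lifespan theorem, compactness theorem, blowup or gap lemma is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented surface. A smooth family of immersions
$f:M\times[0,T)\rightarrow\R^3$ is a \emph{surface diffusion flow} if
\begin{equation}
\label{SD}
\partial_t f = (\Delta H)\nu,
\end{equation}
where $\nu$ is the unit normal of $f_t=f(\cdot,t)$, $H$ is the sum of its principal curvatures, and
$\Delta$ is the Laplacian of its induced metric $g$. We always take $T$ to be maximal. We write $A$
for the second fundamental form, $A^o=A-\frac12Hg$ for its tracefree part, and $|M_t|$ for the area
at time $t$. The speed has mean zero, so the enclosed volume is constant, while
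\begin{equation}
\label{eqArea}
\rD{}{t}|M_t| = -\int_M|\nabla H|^2d\mu .
\end{equation}
Our purpose is to give a direct proof of the main theorem of Wheeler \cite{W12}.

\begin{thm}
\label{thmMain}
There is an absolute constant $\epsilon_0\in(0,8\pi)$ with the following property. If a surface
diffusion flow $f:M\times[0,T)\rightarrow\R^3$ satisfies
\begin{equation}
\label{eqSmall}
\int_M|A^o|^2d\mu\bigg|_{t=0}\le\epsilon_0,
\end{equation}
then $T=\infty$ and every $f_t$ is an embedding. Moreover there are an embedding $f_\infty$ of $M$
onto a round sphere and constants $\lambda>0$ and $C_k$ such that
\[
\vn{f_t-f_\infty}_{C^k(M)}\le C_ke^{-\lambda t}\qquad\text{for all $k\ge0$ and $t\ge0$.}
\]
\end{thm}

The flow \eqref{SD} goes back to Mullins \cite{M57}. Escher, Mayer \& Simonett \cite{EMS98} proved
convergence for initial surfaces which are $C^{2,\alpha}$-close to a sphere, and stability results
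for small normal graphs have since been obtained by energy methods \cite{AFJM19,DFM}. Far from
spheres, an embedded surface can pinch off in finite time \cite{W26}.

The difficulty with \eqref{eqSmall} is that it is scale invariant and gives no pointwise control of
the curvature. Wheeler overcomes this with the method that Kuwert \& Sch\"atzle \cite{KS01,KS02}
developed for Willmore flow. Localised integral estimates lead to a lifespan theorem and interior
estimates. A compactness theorem then produces a stationary blowup at a singular time, and a gap
lemma rules this blowup out. A second compactness argument gives subconvergence to a sphere, after
which exponential decay is proved. The recent treatment of polyharmonic heat flows by McCoy,
Parkins, Wheeler \& Wheeler \cite{MPWW26}, which includes Theorem \ref{thmMain}, also rests on a
lifespan theorem, a blowup and a gap theorem. For Willmore flow there is a different approach, in
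conformal gauge, due to Palmurella \& Rivi\`ere \cite{PR22}.

We replace the localisation and blowup by one inequality for a fixed closed surface: if
$\vn{A^o}_2$ is small, then
\begin{equation}
\label{eqKey}
\max_M|A|^4\le c\int_M|\Delta H|^2d\mu+\frac{c}{|M|^2}.
\end{equation}
The left hand side is the coefficient in the standard Gronwall estimate for the derivatives of $A$.
On the right, the first term is integrable along the flow and the second is bounded.
The proof of \eqref{eqKey} is an alternative. If the Gauss curvature is everywhere at least
$\frac14\max|A|^2$, then Gauss--Bonnet bounds $\max|A|$. If not, then $\max|A|^2$ is controlled by
$\max|A^o|^2$ and the oscillation of $|A|^2$, and we estimate both using the total curvature of level
curves.

As far as we know, this alternative and the use of \eqref{eqKey} to avoid blowup analysis are new.
The other steps have precedents. For plane domains, the level curve argument of Lemma \ref{lemOsc}
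is in Polterovich \& Sodin \cite[Remark 3.5]{PS07}, and Cabr\'e \cite{C10} uses a related idea.
Estimates of the type \eqref{eqE1} and \eqref{eqE2} below, and an area bound like \eqref{eqM2},
originate in \cite{KS01}. The monotonicity of $\vn{A^o}_2$ under \eqref{SD} is an observation of
\cite{W12}. Lemma \ref{lemHigher} is the global form of an estimate in \cite{KS02,W12}, and the
final passage to the limit follows Hamilton \cite[Section 14]{H82}. All of these steps are proved
here. We do not recover the local theorems of \cite{W12}, which have their own interest, and we make
no attempt to optimise $\epsilon_0$.

Section 2 lists the classical facts we use and proves the estimates, first for a single immersion
and then along the flow. Section 3 deduces exponential decay and Theorem \ref{thmMain}.

\section{Global estimates}

We keep the notation of \cite{W12}. Thus $\nabla_{(k)}$ is the $k$-th covariant derivative,
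$\vn{\cdot}_p$ is the norm of $L^p(d\mu)$, and $P_i^j(A)$ is a universal linear combination of
contractions of $i$ copies of $A$ carrying $j$ derivatives in total. We set
\[
F=\Delta H,\qquad m=\vn{A}_\infty,\qquad \osc u=\max_Mu-\min_Mu .
\]
Constants $c$ are absolute and constants $c_k$ depend only on $k$. Constants $C$ and $C_k$ may also
depend on $f_0$, but never on time. All may change from line to line.

The Gauss curvature is $K=\frac14H^2-\frac12|A^o|^2$, so that
\begin{equation}
\label{eqGauss}
|A|^2=|A^o|^2+\tfrac12H^2=2K+2|A^o|^2\qquad\text{and}\qquad 2|K|\le m^2 .
\end{equation}
The Gauss--Bonnet theorem gives
\begin{equation}
\label{eqGB}
\tfrac12\vn{H}_2^2-\vn{A^o}_2^2=2\int_MKd\mu=4\pi\chi(M)\le8\pi .
\end{equation}
By the Codazzi equations $\nabla A$ is totally symmetric. Hence
$\nabla H=2\operatorname{div}A^o$, and
\begin{equation}
\label{eqCodazzi}
|\nabla_{(k)}A^o|\le|\nabla_{(k)}A|\le3|\nabla_{(k)}A^o|\qquad\text{for }k\ge1 .
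\end{equation}
Commuting derivatives gives Simons' identity, which for surfaces reads
\begin{equation}
\label{eqSimons}
\Delta A=\nabla_{(2)}H+2KA^o .
\end{equation}

Apart from textbook material such as this, we use four results.
\begin{enumerate}
\item[(a)] \emph{Fenchel's theorem} \cite{F29}. A smooth closed immersed curve in $\R^3$ has total
curvature at least $2\pi$.
\item[(b)] \emph{The Li--Yau inequality} \cite[Theorem 6]{LY82}. If some point has $j\ge1$ preimages
under an immersion $M\rightarrow\R^3$, then $\vn{H}_2^2\ge16\pi j$.
\item[(c)] \emph{Hamilton's interpolation inequalities} \cite[Corollaries 12.6 and 12.7]{H82}. For a
$2$-tensor $S$ on a closed Riemannian surface, $l\ge1$ and $0\le i\le l$,
\begin{align}
\vn{\nabla_{(i)}S}_{2l/i}&\le c_l\vn{S}_\infty^{1-i/l}\vn{\nabla_{(l)}S}_2^{i/l},
\label{eqHam1}\\
\vn{\nabla_{(i)}S}_{2}&\le c_l\vn{S}_2^{1-i/l}\vn{\nabla_{(l)}S}_2^{i/l}.
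\label{eqHam2}
\end{align}
These come from integration by parts and H\"older's inequality, and $c_l$ is independent of the
metric.
\item[(d)] \emph{Short time existence} \cite{EMS98,HP99,MM12}. Every smooth immersion of $M$ is the
initial value of a smooth solution of \eqref{SD} on some interval $[0,\tau)$.
\end{enumerate}
From (b) with $j=1$ we get $m^2|M|\ge\frac12\vn{H}_2^2\ge8\pi$, and in particular
\begin{equation}
\label{eqScale}
|M|^{-1}\le m^2 .
\end{equation}
From (b) with $j=2$, \eqref{eqGauss} and \eqref{eqGB},
\begin{equation}
\label{eqEmb}
\vn{A^o}_2^2<8\pi\quad\Longrightarrow\quad f\text{ is an embedding and }\vn{A}_2^2<24\pi .
\end{equation}

The first two statements of this section concern a single immersion. The following lemma is the
only Sobolev inequality we need.

\begin{lem}
\label{lemOsc}
For any immersion $f:M\rightarrow\R^3$ and any $u\in C^\infty(M)$,
\begin{equation}
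\label{eqOsc0}
2\pi\osc u\le\int_M\big(|\nabla_{(2)}u|+|A|\,|\nabla u|\big)d\mu .
\end{equation}
Consequently every smooth tensor $S$ on $M$ satisfies
\begin{align}
\osc|S|^2&\le\vn{S}_2\big(\vn{\nabla_{(2)}S}_2+m\vn{\nabla S}_2\big),
\label{eqOsc1}\\
\vn{S}_\infty^2&\le\vn{S}_2\big(\vn{\nabla_{(2)}S}_2+m\vn{\nabla S}_2+m^2\vn{S}_2\big).
\label{eqOsc2}
\end{align}
\end{lem}

\begin{proof}
By Sard's theorem almost every $s\in(\min u,\max u)$ is a regular value. For such $s$ the level set
$[u=s]$ is a union of smooth closed curves, and it is nonempty because $M$ is connected. Let $e$ be
its unit tangent. Differentiating $u$ twice along it gives
$\nabla_{(2)}u(e,e)+\IP{\nabla u}{\nabla_ee}=0$. Since $\nabla_ee$ is parallel to $\nabla u$, it
follows that $|\nabla_ee|\le|\nabla_{(2)}u|/|\nabla u|$. The image of the level set in $\R^3$ has
curvature vector $df(\nabla_ee)-A(e,e)\nu$, so Fenchel's theorem yields
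\[
2\pi\le\int_{[u=s]}\Big(\frac{|\nabla_{(2)}u|}{|\nabla u|}+|A|\Big)d\mathcal H^1 .
\]
Integrating in $s$ with the coarea formula proves \eqref{eqOsc0}.

The choice $u=|S|^2$ gives
\[
\pi\osc|S|^2\le\int_M\big(|S|\,|\nabla_{(2)}S|+|\nabla S|^2+m|S|\,|\nabla S|\big)d\mu .
\]
Here $\vn{\nabla S}_2^2=-\int_M\IP{S}{\Delta S}d\mu\le\sqrt2\,\vn{S}_2\vn{\nabla_{(2)}S}_2$, and
$1+\sqrt2<\pi$, so \eqref{eqOsc1} follows. Finally
$\min|S|^2\le|M|^{-1}\vn{S}_2^2\le m^2\vn{S}_2^2$ by \eqref{eqScale}, which gives \eqref{eqOsc2}.
\end{proof}

The next proposition is the main step, and contains \eqref{eqKey}.

\begin{prop}
\label{propElliptic}
There is an absolute constant $\epsilon_1\in(0,8\pi)$ such that every immersion
$f:M\rightarrow\R^3$ with $\vn{A^o}_2^2\le\epsilon_1$ satisfies
\begin{align}
\vn{\nabla_{(2)}A}_2+m\vn{\nabla A}_2+m^2\vn{A^o}_2&\le c\vn{F}_2,
\label{eqE1}\\
\vn{A^o}_\infty^2&\le c\vn{A^o}_2\vn{F}_2,
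\label{eqE2}\\
m^2&\le c\vn{F}_2+16\pi|M|^{-1}.
\label{eqE3}
\end{align}
\end{prop}

\begin{proof}
Let $N$ be the left hand side of \eqref{eqE1}. Lemma \ref{lemOsc}, \eqref{eqCodazzi} and
\eqref{eqEmb} give
\begin{equation}
\label{eqN1}
\osc|A|^2\le cN\qquad\text{and}\qquad\vn{A^o}_\infty^2\le\vn{A^o}_2N\le cN .
\end{equation}
Thus \eqref{eqE2} will follow from \eqref{eqE1}.

We first estimate $N$ without regard to the sign of $K$. For any tensor $S$, two integrations by
parts give, with summation over an orthonormal frame,
\begin{equation}
\label{eqBochnerS}
\vn{\nabla_{(2)}S}_2^2=\vn{\Delta S}_2^2
+\int_M\Big(\tfrac12\big|[\nabla_i,\nabla_j]S\big|^2
-\IP{\nabla_jS}{[\nabla_i,\nabla_j]\nabla_iS}\Big)d\mu .
\end{equation}
For $S=H$ this is Bochner's formula
\begin{equation}
\label{eqBochner}
\vn{\nabla_{(2)}H}_2^2=\vn{F}_2^2-\int_MK|\nabla H|^2d\mu .
\end{equation}
Now take $S=A$. Each commutator has operator norm at most $c|K|\le cm^2$. Also
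$[\nabla_i,\nabla_j]A=[\nabla_i,\nabla_j]A^o$, because the commutator annihilates $Hg$. The integral
in \eqref{eqBochnerS} is therefore at most $cm^4\vn{A^o}_2^2+cm^2\vn{\nabla A}_2^2$. Estimating
$\Delta A$ by \eqref{eqSimons} and \eqref{eqBochner}, we obtain
\[
N\le c\vn{F}_2+cm\vn{\nabla A}_2+cm^2\vn{A^o}_2 .
\]
By \eqref{eqCodazzi} and \eqref{eqHam2} we have $m\vn{\nabla A}_2\le c(m^2\vn{A^o}_2)^{1/2}N^{1/2}$,
so Young's inequality gives
\begin{equation}
\label{eqN2}
N\le c\vn{F}_2+cm^2\vn{A^o}_2 .
\end{equation}
To handle the last term we distinguish two cases.

\emph{Case 1: $K\ge m^2/4$ everywhere.}
Then $m^2|M|\le4\int_MKd\mu\le16\pi$, which proves \eqref{eqE3}. Also
$\vn{\nabla_{(2)}H}_2\le\vn{F}_2$ by \eqref{eqBochner}. Testing \eqref{eqSimons} with $A^o$, we find
\begin{align*}
\tfrac12m^2\vn{A^o}_2^2
&\le\int_M\big(2K|A^o|^2+|\nabla A^o|^2\big)d\mu\\
&=-\int_M\IP{A^o}{\nabla_{(2)}H}d\mu\le\vn{A^o}_2\vn{F}_2 .
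\end{align*}
Hence $m^2\vn{A^o}_2\le2\vn{F}_2$, and \eqref{eqN2} gives \eqref{eqE1}.

\emph{Case 2: $K(p)<m^2/4$ at some point $p$.}
By \eqref{eqGauss},
\[
m^2-\osc|A|^2\le|A|^2(p)<\tfrac12m^2+2\vn{A^o}_\infty^2 ,
\]
and so $m^2\le cN$ by \eqref{eqN1}. Now \eqref{eqN2} gives $N\le c\vn{F}_2+c\sqrt{\epsilon_1}\,N$,
with $c$ independent of $\epsilon_1$. We fix $\epsilon_1$ so small that the last term can be
absorbed. This proves \eqref{eqE1}, and then $m^2\le cN\le c\vn{F}_2$ proves \eqref{eqE3}.
\end{proof}

For the rest of the paper $f$ is a surface diffusion flow. The usual variation formulae for a
normal speed $F$ (see \cite{HP99}) are
\begin{equation}
\label{eqEvol}
\begin{gathered}
\partial_tg=2FA,\qquad\partial_td\mu=HFd\mu,\\
\partial_tA_{ij}=-\nabla_{ij}F+FA_i^pA_{pj},\qquad\partial_tH=-\Delta F-|A|^2F .
\end{gathered}
\end{equation}
By the first of these, the time derivative of the Christoffel symbols is a tensor of the form
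$\partial_t\Gamma=P_2^3(A)$.

\begin{prop}
\label{propMonotone}
There is an absolute constant $\epsilon_0\in(0,\epsilon_1)$ such that every surface diffusion flow
with \eqref{eqSmall} satisfies, for some $\lambda>0$ and all $t\in[0,T)$,
\begin{gather}
\vn{A^o}_2^2\le\epsilon_0e^{-2\lambda t},\qquad\int_0^t\vn{F}_2^2\,d\tau\le2\epsilon_0,
\label{eqM1}\\
e^{-c\epsilon_0}|M_0|\le|M_t|\le|M_0| .
\label{eqM2}
\end{gather}
In particular every $f_t$ is an embedding to which Proposition \ref{propElliptic} applies.
\end{prop}

\begin{proof}
By \eqref{eqGB} and \eqref{eqEvol},
\[
\rD{}{t}\vn{A^o}_2^2=\frac12\rD{}{t}\vn{H}_2^2=-\vn{F}_2^2-\int_MFH|A^o|^2d\mu .
\]
Whenever $\vn{A^o}_2^2\le\epsilon_1$, \eqref{eqEmb} and \eqref{eqE2} bound the modulus of the last
integral by
\[
\vn{F}_2\vn{H}_2\vn{A^o}_\infty^2\le c\vn{A^o}_2\vn{F}_2^2 .
\]
With this $c$, choose $\epsilon_0$ so that $2\epsilon_0\le\epsilon_1$ and
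$c\sqrt{2\epsilon_0}\le\frac12$. Then
\begin{equation}
\label{eqMono}
\rD{}{t}\vn{A^o}_2^2\le-\frac12\vn{F}_2^2
\end{equation}
for as long as $\vn{A^o}_2^2\le2\epsilon_0$. By \eqref{eqSmall} the value $2\epsilon_0$ is therefore
never reached, and \eqref{eqMono} holds on all of $[0,T)$. Integrating it gives the second estimate
in \eqref{eqM1}.

Next, \eqref{eqArea}, \eqref{eqScale} and \eqref{eqE1} show that
\[
0\le-\rD{}{t}\log|M_t|=|M_t|^{-1}\vn{\nabla H}_2^2\le2m^2\vn{\nabla A}_2^2\le c\vn{F}_2^2,
\]
which integrates to \eqref{eqM2}. They also show that
\[
\vn{A^o}_2\le|M_t|\,m^2\vn{A^o}_2\le c|M_0|\,\vn{F}_2 .
\]
Inserting this in \eqref{eqMono} gives the first estimate in \eqref{eqM1}, with
$\lambda=c^{-1}|M_0|^{-2}$. Embeddedness follows from \eqref{eqEmb}.
\end{proof}

Our last estimate requires no smallness.

\begin{lem}
\label{lemHigher}
Along any surface diffusion flow, for every $k\ge0$,
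\[
\rD{}{t}\vn{\nabla_{(k)}A}_2^2+\vn{\nabla_{(k+2)}A}_2^2\le c_km^4\vn{\nabla_{(k)}A}_2^2 .
\]
\end{lem}

\begin{proof}
From \eqref{eqEvol} and $\partial_t\Gamma=P_2^3(A)$, induction on $k$ gives
\[
\partial_t\nabla_{(k)}A=-\nabla_{(k+2)}\Delta H+P_3^{k+2}(A).
\]
As $K$ is quadratic in $A$, exchanging two adjacent derivatives in $\nabla_{(k+4)}A$ produces an
error $P_3^{k+2}(A)$. By the Codazzi equations, $\nabla_{(k+4)}A$ is thus totally symmetric up to
such errors. Any two of its double traces then agree up to such errors, so
\[
\partial_t\nabla_{(k)}A=-\nabla^i\nabla^j\nabla_j\nabla_i\nabla_{(k)}A+P_3^{k+2}(A).
\]
We pair this with $\nabla_{(k)}A$ and integrate by parts twice. The variations of $g$ and $d\mu$
contribute contractions of $FA\otimes\nabla_{(k)}A$ with $\nabla_{(k)}A$, which have the same form as
the error term. Hence
\begin{equation}
\label{eqH1}
\rD{}{t}\vn{\nabla_{(k)}A}_2^2+2\vn{\nabla_{(k+2)}A}_2^2
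=\int_M\IP{P_3^{k+2}(A)}{\nabla_{(k)}A}d\mu .
\end{equation}
Put $l=k+2$. H\"older's inequality and \eqref{eqHam1} give
\[
\vn{P_3^{l}(A)}_2
\le c_k\sum_{i_1+i_2+i_3=l}\ \prod_{r=1}^3\vn{\nabla_{(i_r)}A}_{2l/i_r}
\le c_km^2\vn{\nabla_{(l)}A}_2 .
\]
The right hand side of \eqref{eqH1} is therefore at most
$c_km^2\vn{\nabla_{(k+2)}A}_2\vn{\nabla_{(k)}A}_2$, and Young's inequality gives the claim.
\end{proof}

\section{Asymptotic behaviour}

We prove exponential decay on $[0,T)$ before we know that $T=\infty$.

\begin{prop}
\label{propDecay}
Let $f$ be a surface diffusion flow satisfying \eqref{eqSmall}, with $\epsilon_0$ and $\lambda$ as in
Proposition \ref{propMonotone}. Then on $[0,T)$,
\[
\vn{A}_\infty\le C\qquad\text{and}\qquad
\vn{\nabla_{(k)}A}_\infty\le C_ke^{-\lambda t}\quad\text{for all }k\ge1 .
\]
\end{prop}

\begin{proof}
Fix $k\ge1$ and set $y=\vn{\nabla_{(k)}A}_2^2$. By \eqref{eqE3} and \eqref{eqM2} we have
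$m^4\le c\vn{F}_2^2+C$, so Lemma \ref{lemHigher} gives
\[
y'+\vn{\nabla_{(k+2)}A}_2^2\le c_k\vn{F}_2^2\,y+C_ky .
\]
By \eqref{eqCodazzi}, \eqref{eqHam2} with $S=A^o$, and Young's inequality,
\[
(C_k+3\lambda)y\le\vn{\nabla_{(k+2)}A}_2^2+C_k'\vn{A^o}_2^2 .
\]
Adding these inequalities and using \eqref{eqM1}, we obtain
\[
y'\le\big(c_k\vn{F}_2^2-3\lambda\big)y+C_k'\epsilon_0e^{-2\lambda t}.
\]
Thus $z=y\exp\big(3\lambda t-c_k\int_0^t\vn{F}_2^2\,d\tau\big)$ satisfies
$z'\le C_k'\epsilon_0e^{\lambda t}$, and so $z\le C_ke^{\lambda t}$. Since
$\int_0^t\vn{F}_2^2\,d\tau\le2\epsilon_0$, we conclude that
\[
\vn{\nabla_{(k)}A}_2^2\le C_ke^{-2\lambda t}\qquad\text{for all }k\ge1 .
\]
The case $k=2$ bounds $\vn{F}_2$, and then \eqref{eqE3} and \eqref{eqM2} bound $m$. The pointwise
decay now follows from \eqref{eqOsc2} with $S=\nabla_{(k)}A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
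Each $f_t$ is an embedding by Proposition \ref{propMonotone}. We show that $f_t$ converges smoothly
as $t\nearrow T$, whether or not $T$ is finite.

Say that a time dependent tensor $S$ \emph{decays} if
$\vn{\nabla_{(k)}S}_\infty\le C_ke^{-\lambda t}$ on $[0,T)$ for all $k\ge0$. By Proposition
\ref{propDecay}, $F$ decays, and $A$ is bounded together with each of its covariant derivatives. The
equations $\nabla_i\nu=A_i^j\nabla_jf$ and $\nabla_{ij}f=-A_{ij}\nu$ then bound each covariant
derivative of the components of $\nu$. Hence $\partial_tg=2FA$, the tensor $\partial_t\Gamma$, and
the components of $\partial_tf=F\nu$ all decay.

In particular $|\partial_t\log g(X,X)|\le Ce^{-\lambda t}$ for every tangent vector $X\ne0$, so
\begin{equation}
\label{eqMetric}
C^{-1}g_0\le g_t\le Cg_0\qquad\text{on }[0,T).
\end{equation}
Cover $M$ by finitely many closed coordinate discs, and write $\partial^k$ for coordinate
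derivatives of order $k$. The difference $\partial^kS-\nabla_{(k)}S$ is linear in
$S,\dots,\nabla_{(k-1)}S$, with coefficients polynomial in $\Gamma,\dots,\partial^{k-1}\Gamma$.
Suppose that $\partial^j\Gamma$ is bounded on $[0,T)$ for all $j<k$, which is vacuous when $k=0$.
Then by \eqref{eqMetric},
\begin{equation}
\label{eqCoord}
|\partial^kS|\le C_ke^{-\lambda t}\qquad\text{for each decaying tensor }S .
\end{equation}
Taking $S=\partial_t\Gamma$ and integrating in time bounds $\partial^k\Gamma$. By induction,
\eqref{eqCoord} holds for all $k$. Applying it to $\partial_tf$ gives
\begin{equation}
\label{eqCauchy}
\vn{f_{t'}-f_t}_{C^k(M)}\le C_k\int_t^{t'}e^{-\lambda\tau}d\tau\qquad\text{for }0\le t\le t'<T .
\end{equation}
So $f_t$ converges in $C^\infty$ to a map $f_T$ as $t\nearrow T$, and $f_T$ is an immersion by
\eqref{eqMetric}.

If $T$ were finite, we could continue the flow from $f_T$ by short time existence. The continuation
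would be smooth across $t=T$, because \eqref{SD} expresses all time derivatives of $f$ through
spatial ones. This contradicts the maximality of $T$, and so $T=\infty$.

By \eqref{eqM1} the limit $f_\infty$ has $A^o\equiv0$. It is an embedding by \eqref{eqEmb}, and its
image, being a closed connected umbilic surface, is a round sphere. Letting $t'\rightarrow\infty$ in
\eqref{eqCauchy} gives the stated rate of convergence.
\end{proof}

\end{document}
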